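\documentclass[twoside,a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Gr}{Gr}
\renewcommand{\phi}{\varphi}

\title{Every cohomology frame is geometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Hamel showed that a manifold with a locally linear involution is a
conjugation space if it has enough invariant topological cycles whose
codimension is halved on passing to the fixed points. We prove that his
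sufficient condition is also necessary, for all topological manifolds,
compact or not. This follows from a determination of the equivariant
cohomology classes that can be represented by an invariant cycle with
prescribed codimension and prescribed codimension of the fixed point set.

We also give a geometric criterion that does not require the space to be a
manifold: a finite-dimensional complex with involution is a conjugation
space if and only if its mod~2 homology is spanned by equivariant images of
closed manifolds whose fixed point sets have isomorphic tangent and normal
bundles. Examples show that the statement for manifolds is sharp in three
respects.
\end{abstract}

\maketitle

Let the group $G=\{1,\tau\}$ act on a space $X$. All homology and
cohomology will have coefficients in $\Ff_2$. The Borel cohomology
$H^*_G(X)$ is an algebra over $H^*(BG)=\Ff_2[u]$, with restriction maps
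\[
\rho\colon H^*_G(X)\to H^*(X),\qquad
r\colon H^*_G(X)\to H^*_G(X^\tau)=H^*(X^\tau)[u].
\]
Following J.-C.~Hausmann, T.~Holm and V.~Puppe \cite{HHP}, we call $X$ a
\emph{conjugation space} if $H^{\mathrm{odd}}(X)=0$ and $X$ has a
\emph{cohomology frame}. This is a degree-halving additive isomorphism
$\kappa\colon H^{2*}(X)\to H^*(X^\tau)$ together with an additive section
$\sigma$ of $\rho$ such that
\begin{equation}\label{eq:conj}
r\sigma(a)=\kappa(a)u^k+(\text{terms of lower degree in }u)
\qquad\text{for }a\in H^{2k}(X).
\end{equation}
A frame is unique, and both maps are multiplicative.

For a complex Grassmannian, $\kappa$ sends the class of a Schubert variety
to the class of its real locus, as in the work of A.~Borel and A.~Haefliger
\cite{BH}. J.~van Hamel \cite{vH} found a topological explanation. He
considered the following conditions on a connected topological manifold $X$
with a locally linear involution (the terminology is recalled in
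Section~\ref{sec:supports}).
\begin{itemize}
\item[(A)] The odd cohomology of $X$ vanishes.
\item[(B)] Each $H^{2k}(X)$ has a basis represented by a set
$\mathcal Z^k$ of good equivariant singular subvarieties of codimension
type $(2k,k)$.
\item[(C)] The classes $[Z^\tau]$, $Z\in\mathcal Z^k$, are linearly
independent for all $k$, or they span $H^k(X^\tau)$ for all $k$.
\end{itemize}
His theorem says that under these conditions $\kappa[Z]=[Z^\tau]$ and
$\sigma[Z]=[Z]_G$ define a frame, and that (C) follows from (A) and (B) when
$X$ is compact.

Since then, L.~Feh\'er and \'A.~Matszangosz \cite{FM} have extended this
sufficient condition to smooth circle actions. Necessary and sufficient
conditions have been given in other terms: homological purity, by
W.~Pitsch, N.~Ricka and J.~Scherer \cite{PRS}, and maximality together with
Kalinin effectivity, by V.~Kharlamov and R.~R\u asdeaconu
\cite[Prop.~2.22]{KR}. These results do not produce cycles from a frame. The
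purpose of this note is to show that the cycles always exist.

\begin{maintheorem}\label{th:main}
A connected topological manifold $X$ with a locally linear involution is a
conjugation space if and only if it satisfies \textup{(A)}, \textup{(B)} and
\textup{(C)}. If $X$ is compact, it is a conjugation space if and only if it
satisfies \textup{(A)} and \textup{(B)}.

More precisely, if $X$ is a conjugation space, then for every nonzero
$a\in H^{2k}(X)$ there is a good equivariant singular subvariety
$Z\subset X$ of codimension type $(2k,k)$ with
\[
a=[Z],\qquad \sigma(a)=[Z]_G,\qquad \kappa(a)=[Z^\tau].
\]
If $X$ and $\tau$ are smooth, $Z$ can be chosen to be a subcomplex of a
smooth equivariant triangulation.
\end{maintheorem}

We deduce this from a realisation theorem that makes no assumption on the
cohomology of $X$. The inequalities in it hold for the codimension type of
any good subvariety, so all types are covered.

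\begin{maintheorem}\label{th:real}
Let $X$ be a topological $d$-manifold with a locally linear involution whose
fixed point set is nonempty and of pure dimension $f$. Let $0\le l\le f$ and
$0\le k-l\le d-f$. A class $\alpha\in H^k_G(X)$ is the equivariant Thom class
of a good equivariant singular subvariety $Z$ of codimension type $(k,l)$ if
and only if
\begin{equation}\label{eq:order}
r(\alpha)=\omega_l u^{k-l}+\omega_{l+1}u^{k-l-1}+\dots+\omega_k,
\qquad \omega_j\in H^j(X^\tau),
\end{equation}
with $\omega_0\neq0$ in the case $l=0$.

One can choose $Z$ with a dense fat nonsingular open and, if $X$ and $\tau$
are smooth, as a subcomplex of a smooth equivariant triangulation.
\end{maintheorem}

For surfaces, C.~Hazel \cite{Ha} has shown that Bredon cohomology is
generated by classes of invariant submanifolds. In the generality of
Theorem~\ref{th:real} we have neither triangulations nor equivariant
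transversality, and we build $Z$ one chart at a time.

If cycles are mapped into $X$ rather than embedded, there is a criterion in
which nothing like (C) appears, and $X$ need be neither compact nor a
manifold. Call a closed smooth $2m$-manifold $M$ with a smooth involution
\emph{balanced} if the normal bundle of $M^\tau$ is isomorphic to its tangent
bundle; then $M^\tau$ is empty or of pure dimension $m$. A compact complex
manifold with an antiholomorphic involution is balanced.

\begin{maintheorem}\label{th:bal}
Let $X$ be a finite-dimensional $G$-CW complex, or a topological manifold
with a locally linear involution. Then $X$ is a conjugation space if and only
if $H_*(X)$ is spanned by the classes $g_*[M]$, where $M$ is balanced and
$g\colon M\to X$ is equivariant. In that case
\begin{equation}\label{eq:pair}
\langle a,g_*[M]\rangle=\langle\kappa(a),g_*[M^\tau]\rangle
\end{equation}
for all such $g$ and all $a\in H^*(X)$.
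\end{maintheorem}

Section~\ref{sec:supports} contains the main technical step,
Lemma~\ref{lem:deform}. Theorems~\ref{th:main} and~\ref{th:real} are proved
in Section~\ref{sec:proof}, and Theorem~\ref{th:bal} in
Section~\ref{sec:bal}. In Section~\ref{sec:ex} we show that in
Theorem~\ref{th:main} one cannot omit (C), one cannot require the
subvarieties to be nonsingular, and one cannot omit local linearity.

\begin{remark*}
The `if' part of Theorem~\ref{th:main} and the `only if' part of
Theorem~\ref{th:real} are van Hamel's. The `if' part of Theorem~\ref{th:bal}
is a topological counterpart of a theorem of V.A.~Krasnov on projective
varieties \cite[Th.~0.1]{Kr}.
\end{remark*}

\section{Supports and singular subvarieties}\label{sec:supports}

Manifolds are separable and metrisable, and have no boundary unless one is
mentioned. We write $\dim$ for covering dimension, with $\dim\emptyset=-1$;
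it is an upper bound for cohomological dimension. We use two facts from
\cite{HW}. A countable union of $\sigma$-compact sets of dimension $<p$ has
dimension $<p$, and a subset of a $p$-manifold with empty interior has
dimension $<p$. We write $\Rr^c_-$ for $\Rr^c$ with the involution $-1$.

In this section $X$ is a manifold of pure dimension $d$ with a locally linear
involution, $0\le k\le d$, and $p=d-k$. An invariant submanifold $U$ is
\emph{good} if the pair $(X,U)$ with its involution is locally linear; at
points that are not fixed this just means locally flat.

We recall the following from \cite[\S1]{vH}. A closed set $Z\subset X$ is a
\emph{singular subvariety} of codimension $k$ if it has a nonempty open
subset $U$, called a \emph{fat nonsingular open}, which is a $p$-dimensional
submanifold and whose complement $Z\sm U$ has cohomological dimension $<p$.
A \emph{Thom class} $[Z]\in H^k(X,X\sm Z)$ is a class that restricts to the
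Thom class of $U$. There is at most one, and its image in $H^k(X)$ is also
written $[Z]$. An invariant $Z$ is \emph{good of codimension type $(k,l)$} if
$U$ can be chosen good and such that $Z^\tau$ is a singular subvariety of
codimension $l$ in $X^\tau$ with fat nonsingular open $U^\tau$. If such a $Z$
has a Thom class, then by \cite[Cor.~1.3]{vH} this class has a unique lift
$[Z]_G\in H^k_G(X,X\sm Z)$, the set $Z^\tau$ has a Thom class, and
\begin{equation}\label{eq:vH}
r[Z]_G=[Z^\tau]u^{k-l}+(\text{terms of lower degree in }u).
\end{equation}
Finally, let $C$ be closed and invariant in an invariant open set
$Y\subset X$. Then
\begin{align}
H^k_G(Y,Y\sm C)&=0 &&\text{if }\dim C<p,\label{eq:van}\\
H^k_G(Y,Y\sm C)&\cong H^{j-p}_G(C)
&&\text{if $C$ is a good $j$-dimensional submanifold.}\label{eq:thom}
\end{align}

\subsection{Sets that carry a class}

A closed invariant set $A\subset X$ \emph{carries} $\alpha\in H^k_G(X)$ if
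$\alpha$ vanishes on $X\sm A$. A locally closed invariant set $T$ is
\emph{$p$-regular}, with \emph{regular part} $U$, if $U$ is an open subset of
$T$, possibly empty, which is a good $p$-dimensional submanifold of $X$, and
$\dim(T\sm U)<p$. The next lemma reduces the construction of cycles to the
construction of carriers.

\begin{lemma}\label{lem:prune}
Suppose that $\alpha\in H^k_G(X)$ is carried by a $p$-regular set $A$ with
regular part $U$. Then there is an invariant union $U'$ of components of $U$,
with closure $Z$, such that $\alpha$ lifts to a class in $H^k_G(X,X\sm Z)$
that restricts to $[U']_G$. Moreover $Z\sm U'\subset A\sm U$.
\end{lemma}

\begin{proof}
Put $D=A\sm U$, and lift $\alpha$ to $\gamma\in H^k_G(X,X\sm A)$. By
\eqref{eq:thom}, the restriction of $\gamma$ to $X\sm D$ is
$\epsilon\cdot[U]_G$ for an invariant locally constant function
$\epsilon\colon U\to\Ff_2$. Let $U'=\epsilon^{-1}(1)$. Its closure $Z$ misses
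the open subset $U\sm U'$ of $A$. In the exact sequence
\[
H^k_G\bigl(X\sm Z,X\sm(Z\cup D)\bigr)\to H^k_G(X\sm Z,X\sm A)\to
H^k_G\bigl(X\sm(Z\cup D),X\sm A\bigr)
\]
the first group is zero by \eqref{eq:van}, and $\gamma$ restricts to zero in
the last group, which is $H^0_G(U\sm U')$. So $\gamma$ restricts to zero in
the middle group, and hence comes from $H^k_G(X,X\sm Z)$.
\end{proof}

\begin{lemma}\label{lem:cells}
Suppose that $A$ carries $\alpha\in H^k_G(X)$. Let $C$ be an open subset of
$A$ which is a good submanifold whose components are open $j$-cells, permuted
freely by $G$, with $j>p$. Then $A\sm C$ carries $\alpha$.
\end{lemma}

\begin{proof}
Let $Y=X\sm(A\sm C)$. By \eqref{eq:thom}, $H^k_G(Y,Y\sm C)=H^{j-p}(C/G)=0$.
Hence $H^k_G(Y)\to H^k_G(X\sm A)$ is injective.
\end{proof}

\begin{lemma}\label{lem:taut}
A class $\alpha\in H^k_G(X)$ with $r(\alpha)=0$ vanishes on an invariant open
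neighbourhood of $X^\tau$.
\end{lemma}

\begin{proof}
In degree $k$ we may replace $EG$ by $S^{k+1}$. The class vanishes on the
closed submanifold $S^{k+1}\times_GX^\tau$ of the manifold
$S^{k+1}\times_GX$, so by tautness it vanishes on a neighbourhood of this
submanifold. As $S^{k+1}$ is compact, this neighbourhood contains
$S^{k+1}\times_GW$ for an invariant open $W\supset X^\tau$.
\end{proof}

\subsection{Deforming a carrier away from the fixed points}

The idea of the following proof is that of the deformation theorem of Federer
and Fleming \cite{FF}, applied to subdivisions of Whitney type, which become
fine near the boundary of a chart. No compatibility between the charts is
needed.

\begin{lemma}\label{lem:deform}
Suppose that $A$ carries $\alpha\in H^k_G(X)$, and let
$O\subset X\sm X^\tau$ be open and invariant. Then $\alpha$ is carried by a
set $A'$ such that $A'\sm O=A\sm O$ and $A'\cap O$ is $p$-regular.
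\end{lemma}

\begin{proof}
We may assume $d>0$ and $A\ne\emptyset$. Fix an invariant metric on $X$
bounded by~$1$, and put $\delta(x)=\dist(x,X\sm O)$, or $\delta=1$ if $O=X$.
Choose charts $\phi_i\colon\Rr^d\to O$, $i=1,2,\dots$, whose images are
disjoint from their own translates and form a locally finite family in $O$,
and such that the images of the unit ball and their translates cover $O$. Let
$V_i$ be the union of the image under $\phi_i$ of the open ball of radius
$t_i\in(1,2)$ and its translate; the radius is chosen below. Put
$O_i=V_1\cup\dots\cup V_i$.

We construct carriers $A_i$ of $\alpha$ such that $A_i\cap O_i$ is
$p$-regular, with regular part $U_i$. Start with $A_0=A$ and
$O_0=U_0=\emptyset$, and suppose that $A_{i-1}$ and $U_{i-1}$ are given. The
frontiers $\partial V_i$ for different values of $t_i$ are disjoint, and
$U_{i-1}$ is separable. So we can choose $t_i$ such that
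$U_{i-1}\cap\partial V_i$ has empty interior in $U_{i-1}$, and therefore
dimension $<p$. Choose an invariant locally finite triangulation of $V_i$,
rectilinear in the chart $\phi_i$, so fine that each closed simplex $s$
satisfies
\begin{equation}\label{eq:fine}
\diam s\le2^{-i}\dist(s,X\sm V_i).
\end{equation}
Let $N$ be the union of the closed simplices that meet $A_{i-1}$, let
$N^{(j)}$ be its $j$-skeleton, and put
\[
A^j=(A_{i-1}\sm V_i)\cup N^{(j)}.
\]
By \eqref{eq:fine}, a limit point of $N$ outside $V_i$ belongs to $A_{i-1}$,
so each $A^j$ is closed. The set $A^d$ contains $A_{i-1}$, hence carries
$\alpha$. By Lemma~\ref{lem:cells}, so do $A^{d-1},\dots,A^p$. We take
$A_i=A^p$, and let $U_i$ be the union of $U_{i-1}\sm\overline V_i$ and the
open $p$-simplices of $N$. Then $U_i$ is a good submanifold, open in $A_i$,
and
\[
(A_i\cap O_i)\sm U_i\ \subset\ N^{(p-1)}\cup
\bigl((A_{i-1}\cap O_{i-1})\sm U_{i-1}\bigr)\cup(U_{i-1}\cap\partial V_i).
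\]
The three sets on the right are $\sigma$-compact of dimension $<p$. This
completes the inductive step.

The sequences $A_i$ and $U_i$ are eventually constant on every compact subset
of $O$, and $A_i\sm O=A\sm O$. Let $A'$ be the pointwise limit of the $A_i$.
Then $A'\sm O=A\sm O$, and $A'\cap O$ is closed in $O$ and $p$-regular. It
remains to see that $A'$ is closed in $X$ and carries $\alpha$.

By \eqref{eq:fine}, each $x\in A_i$ lies within $2^{-i}\delta(x)$ of a point
of $A_{i-1}$. Since $\delta$ is $1$-Lipschitz, induction gives
\[
\dist(x,A)\le\Bigl(\prod_{j=1}^i(1+2^{-j})-1\Bigr)\delta(x)\le2\delta(x).
\]
Thus all the $A_i$, and $A'$, lie in the closed set
$B=\{x:\dist(x,A)\le2\delta(x)\}$, which satisfies $B\sm O=A\sm O$. It follows
that $B\sm A'=(B\cap O)\sm A'$ is open in $B$, so $A'$ is closed. If
$K\subset X\sm A'$ is compact and invariant, then $K\cap B$ is a compact
subset of $O$. Hence $K$ misses $A_i$ for large $i$, and $\alpha$ vanishes on
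$K$. Every singular cycle in the Borel construction of $X\sm A'$ lies in the
Borel construction of such a $K$. So $\alpha$ evaluates to zero on all these
cycles and, the coefficients being a field, vanishes on $X\sm A'$.
\end{proof}

\begin{corollary}\label{cor:noneq}
Let $F$ be a topological $f$-manifold. Every nonzero $\omega\in H^j(F)$ is
represented by a singular subvariety $S$ with a locally flat fat nonsingular
open $E$ such that $\dim(S\sm E)<f-j$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:deform} with $X=A=O=G\times F$, and then
Lemma~\ref{lem:prune}.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:real}}\label{sec:proof}

\subsection{The realisation theorem}

The condition in Theorem~\ref{th:real} is necessary by \eqref{eq:vH}; note
that for $l=0$ the function $[Z^\tau]\in H^0(X^\tau)$ equals $1$ on the
nonempty set $U^\tau$. Conversely, let $\alpha$ satisfy \eqref{eq:order}. Put
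\[
F=X^\tau,\qquad c=d-f,\qquad p=d-k,\qquad q=f-l.
\]
Then $p-q=c-(k-l)$ lies between $0$ and $c$. We first construct the fixed
points of the cycle, then the cycle near most of these points, and then the
rest.

\smallskip
\emph{Step 1: the fixed points.}
Represent each $\omega_j$, $j\ge l$, by a subvariety $S_j\subset F$ with fat
nonsingular open $E_j$ as in Corollary~\ref{cor:noneq}, taking
$S_j=E_j=\emptyset$ if $\omega_j=0$. Put
\[
S=\bigcup_{j\ge l}S_j,\qquad E^*=E_l\sm\bigcup_{j>l}S_j.
\]
Then $E^*$ is a locally flat $q$-dimensional submanifold of $F$, open in $S$,
and $\dim(S\sm E^*)<q$. Choose closed $q$-discs $D_1,D_2,\ldots\subset E^*$
whose interiors cover $E^*$, with $D_i$ contained in an equivariant chart
$C_i\cong\Rr^f\times\Rr^c_-$ of $X$. Put
\[
e_i=\operatorname{int}D_i\sm(D_1\cup\dots\cup D_{i-1}),\qquad
E=\bigcup_ie_i,\qquad \Sigma=S\sm E.
\]
The $e_i$ are disjoint and open in $S$. The closed set $\Sigma$ lies in
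$(S\sm E^*)\cup\bigcup_i\partial D_i$, so $\dim\Sigma<q$. Write
$X'=X\sm\Sigma$ and $F'=F\sm\Sigma$. On $F'$ the classes $\omega_j$ with
$j>l$ vanish, and $\omega_l$ is the class of the closed submanifold $E$. Thus
\begin{equation}\label{eq:onF}
r(\alpha)|_{F'}=[E]\,u^{k-l}.
\end{equation}

\emph{Step 2: a neighbourhood of $F'$.}
The $e_i$ form a discrete family of closed subsets of the metric space $X'$.
So they have invariant open neighbourhoods $W_i$ that form a discrete family
in $X'$. We choose $W_i$ so small that its closure in $X'$ lies in the open
subset $(\Rr^f\sm\Sigma)\times\Rr^c_-$ of $C_i$. In this open subset the set
$e_i\times\Rr^{p-q}_-$ is closed. Put
\[
M=\bigcup_i\,W_i\cap(e_i\times\Rr^{p-q}_-).
\]
This is a good $p$-dimensional submanifold with $M^\tau=E$, and its closure
$\overline M$ in $X'$ meets $F'$ only in $E$. Hence
$W=X'\sm(\overline M\sm M)$ is an invariant open neighbourhood of $F'$ in
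which $M$ is closed.

On $W_i$ the class $[M]_G$ is the cross product of the Thom class of $e_i$
and the equivariant Thom class of $\Rr^{p-q}_-\subset\Rr^c_-$. The second
factor restricts at the origin to $u^{k-l}$. By excision, a class in
$H^*_G(F',F'\sm E)$ is determined by its restrictions to the sets
$F'\cap W_i$. Therefore
\begin{equation}\label{eq:model}
r[M]_G=[E]\,u^{k-l}.
\end{equation}
By \eqref{eq:onF}, \eqref{eq:model} and Lemma~\ref{lem:taut}, the classes
$\alpha$ and $[M]_G$ agree on a smaller invariant open neighbourhood of $F'$.
We replace $W$ by this neighbourhood and $M$ by $M\cap W$. Now $\alpha$
vanishes on the open set $W\sm M$, so it is carried by
\[
A=(X\sm W)\cup M.
\]

\emph{Step 3: the free part.}
Choose an invariant continuous function $h\colon X'\to[0,1]$ equal to $0$ on
$F'$ and to $1$ on $X'\sm W$. As $M$ is separable, there is a $t\in(0,1)$ for
which $M\cap\{h=t\}$ has empty interior in $M$. Apply Lemma~\ref{lem:deform}
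to $A$ and $O=\{h>t\}$. We get a carrier $A'$ with
\[
A'\sm O=\Sigma\cup(M\cap\{h\le t\})
\]
such that $A'\cap O$ is $p$-regular, with regular part $U_O$, say. Let
$U=U_O\cup(M\cap\{h<t\})$. This is a good submanifold, open in $A'$. Its
complement in $A'$ is the union of $(A'\cap O)\sm U_O$, $M\cap\{h=t\}$ and
$\Sigma$, which are $\sigma$-compact of dimension $<p$. We have obtained:
\begin{itemize}
\item[($*$)] $\alpha$ is carried by a $p$-regular set $A'$, with regular
part $U$, such that $U^\tau=E$ and $(A'\sm U)^\tau=\Sigma$.
\end{itemize}

\emph{Step 4: the cycle.}
Let $U'$ and $Z$ be given by Lemma~\ref{lem:prune} applied to $A'$. Then
$U'^\tau$ is open in the $q$-manifold $E$, and
$Z^\tau\sm U'^\tau\subset\Sigma$. If $U'^\tau\ne\emptyset$, then $Z$ is good
of type $(k,l)$, with dense fat nonsingular open $U'$, and $\alpha=[Z]_G$.

If $U'^\tau=\emptyset$, then $\omega_l$ vanishes outside the set $Z^\tau$ of
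dimension $<q$. So $\omega_l=0$, and by hypothesis $l>0$. In a small linear
chart around a point of $F\sm Z$, take a sphere centred at the origin of the
subspace $\Rr^{q+1}\times\Rr^{p-q}_-$. It is good of type $(k,l)$, and its
equivariant class is zero because it bounds an invariant disc. Its union with
$Z$ is the required subvariety.

\smallskip
\emph{The smooth case.}
We modify Steps 1--3 so that $A'$ is a subcomplex and $U$ is a union of open
simplices. Then Step~4, with a polyhedral sphere if one is needed, yields a
subpolyhedron, which is a subcomplex after subdivision.

By \cite{Il}, $X$ has a smooth equivariant triangulation. Its differential at
a fixed point is an equivariant piecewise linear homeomorphism from a
neighbourhood of that point to a neighbourhood of $0$ in the tangent space.
So $F$ is covered by equivariant piecewise linear charts
$\Rr^f\times\Rr^c_-$, and we subdivide until each closed simplex of $F$ lies
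in one of them. Let $\Sigma$ be the $(q-1)$-skeleton of $F$, and let $E$ be
the union of the open $q$-simplices $e$ of a locally finite simplicial cycle
Poincar\'e dual to $\omega_l$. Since $F'=F\sm\Sigma$ has the homotopy type of
an $l$-dimensional complex, \eqref{eq:onF} holds.

For each $e$ choose a chart containing $\bar e$, let $b(x)$ be the least
barycentric coordinate of $x\in\bar e$, and consider the polyhedral $p$-disc
\[
P_e=\{(x,v)\in\bar e\times\Rr^{p-q}_-:\|v\|_\infty\le\epsilon_e\,b(x)\}.
\]
In the path metric of the triangulation the charts are locally bi-Lipschitz,
and the distance from $x\in e$ to the rest of the $q$-skeleton of $F$ is at
least a constant times $b(x)$. So for small $\epsilon_e>0$ the $P_e$ form a
locally finite family and meet each other only in $\Sigma$. Let
$P=\bigcup P_e$ and $\dot P=\bigcup\partial P_e$; note that
$\dot P\cap F\subset\Sigma$.

Subdivide equivariantly so that $P$, $\dot P$, $F$ and $\Sigma$ are full
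subcomplexes and every invariant simplex is fixed. Let $W$ be the union of
the open stars of the vertices in $F'$. It misses $\dot P$ and $\Sigma$, and
it deformation retracts equivariantly onto $F'$. Hence $M=P\cap W$ is a good
closed submanifold of $W$, formula \eqref{eq:model} holds as before, and
$\alpha|_W=[M]_G$. So the subcomplex $A=(X\sm W)\cup P$ carries $\alpha$. As
$A^\tau=\Sigma\cup E$ has dimension at most $p$, the simplices of $A$ of
dimension $>p$ are permuted freely. By Lemma~\ref{lem:cells} the $p$-skeleton
$A'$ of $A$ carries $\alpha$. It satisfies ($*$), with $U$ the union of $M$
and the open $p$-simplices of $X\sm W$. This proves Theorem~\ref{th:real}.
\qed

\subsection{Conjugation spaces}

To apply Theorem~\ref{th:real} to a conjugation space we need the fixed point
set to have large enough codimension. Part (i) of the next lemma is the
degree argument of \cite[\S3]{HHP}; see also the Degree Lemma in \cite{FM}.

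\begin{lemma}\label{lem:degree}
Let $X$ be a connected $d$-manifold with a locally linear involution which is
a conjugation space. Then $X^\tau$ is nonempty and connected, say of
dimension $f$, and:
\begin{itemize}
\item[(i)] if $y\in H^{2k}_G(X)$ and $r(y)$ has degree at most $k$ in $u$,
then $y=\sigma\rho(y)$;
\item[(ii)] if $H^{2k}(X)\ne0$, then $k\le f$ and $k\le d-f$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $H^0(X^\tau)\cong H^0(X)=\Ff_2$. By the Leray--Hirsch theorem, a
nonzero $y\in H^n_G(X)$ can be written as
$\sum_{2j\le n}\sigma(a_j)u^{n-2j}$ with $a_j\in H^{2j}(X)$. If $j$ is the
least index with $a_j\ne0$, then by \eqref{eq:conj} the leading term of
$r(y)$ is $\kappa(a_j)u^{n-j}$. This gives (i), and shows that $r(y)$ has
degree at least $n/2$ in $u$.

For (ii), choose $0\ne x\in H^k(X^\tau)$; clearly $k\le f$. Put $c=d-f$, and
let $y\in H_G^{k+c}(X)$ be the image of $x\cup[X^\tau]_G$. By \eqref{eq:vH},
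applied to the submanifold $X^\tau$ of type $(c,0)$, the leading term of
$r(y)$ is $xu^c$. Hence $c\ge(k+c)/2$, that is, $k\le c$.
\end{proof}

Now let $X$ be as in the lemma, and let $0\ne a\in H^{2k}(X)$. By
\eqref{eq:conj} and Lemma~\ref{lem:degree}(ii), Theorem~\ref{th:real} applies
to $\sigma(a)$ and the type $(2k,k)$. It gives a good subvariety $Z$, which
is a subcomplex in the smooth case, with $[Z]_G=\sigma(a)$. Applying $\rho$
we get $[Z]=a$, and comparing \eqref{eq:conj} with \eqref{eq:vH} we get
$[Z^\tau]=\kappa(a)$. Letting $a$ run through a basis we obtain (B), and (C)
holds because $\kappa$ is bijective. Condition (A) is part of the definition
of a conjugation space. The remaining implications of Theorem~\ref{th:main}
are the theorem of \cite{vH} quoted in the introduction. \qed

\section{Proof of Theorem~\ref{th:bal}}\label{sec:bal}

For a space $N$ and $x\in H^j(N)$ put
\[
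\St(x)=\sum_{i=0}^j\Sq^i(x)\,u^{j-i},
\]
and extend $\St$ to an $\Ff_2[u^{\pm1}]$-linear endomorphism of
$H^*(N)[u^{\pm1}]$. If the cohomology of $N$ vanishes in large degrees, then
$\St$ is bijective, being triangular with powers of $u$ on the diagonal. We
use the following known results.
\begin{itemize}
\item[(a)] Let $G$ act on $N\times N$ by exchanging the factors. For
$x\in H^j(N)$ there is a class $P(x)\in H^{2j}_G(N\times N)$ with
$\rho P(x)=x\times x$ and $rP(x)=\St(x)$ \cite[Ch.~VII]{SE}.
\item[(b)] In a conjugation space, $r\sigma(a)=\St(\kappa(a))$. This is a
theorem of M.~Franz and V.~Puppe \cite[Th.~1.1]{FP}.
\item[(c)] For a closed smooth $G$-manifold $M$, integration over the fibre
$\int_M\colon H^*_G(M)\to\Ff_2[u]$ is $\Ff_2[u]$-linear of degree $-\dim M$,
and equals $\langle\rho(\cdot),[M]\rangle$ in degree $\dim M$. If $\nu$ is
the normal bundle of $M^\tau$ and
$e(\nu)=\sum_iw_i(\nu)u^{\operatorname{rank}\nu-i}$, then
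$\int_My=\langle r(y)e(\nu)^{-1},[M^\tau]\rangle$; see \cite[\S5.3]{AP} and
\cite{KS}.
\item[(d)] Every mod~2 homology class of a space $Y$ is the image of the
fundamental class of a closed smooth manifold \cite{Th}. A map
$h\colon Q\to Y$ from a closed smooth manifold bounds if
$\langle w\cdot h^*y,[Q]\rangle=0$ for all $y\in H^*(Y)$ and all monomials
$w$ in the Stiefel--Whitney classes of $Q$ \cite[\S17]{CF}. (Both statements
pass from finite complexes to all spaces by CW approximation and direct
limits.)
\end{itemize}

The following lemma is a form of Wu's formula.

\begin{lemma}\label{lem:wu}
Let $M$ be balanced of dimension $2m$, and let $g\colon M\to X$ be
equivariant. If $y\in H^n_G(X)$ and $r(y)=\sum_j\St(x_j)u^{n-2j}$ with
$x_j\in H^j(X^\tau)$, then
\[
\int_Mg^*y=\langle x_m,g_*[M^\tau]\rangle\,u^{n-2m}.
\]
\end{lemma}

\begin{proof}
Put $N=M^\tau$ and let $x\in H^j(N)$. The normal bundle of the diagonal in
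$N\times N$ is $TN$, so by (a) and (c),
\[
\langle\St(x)e(TN)^{-1},[N]\rangle=\int_{N\times N}P(x).
\]
This is zero for $j<m$ for reasons of degree, and for $j>m$ because $x=0$.
For $j=m$ it is $\langle x\times x,[N\times N]\rangle=\langle x,[N]\rangle$.
Now apply (c) to $M$, where again $\nu\cong TN$.
\end{proof}

Suppose first that $X$ is a conjugation space. Formula \eqref{eq:pair}
follows from (b) and Lemma~\ref{lem:wu}, applied to $y=\sigma(a)$. We claim
that every map $g_0\colon N\to X^\tau$ from a closed smooth $m$-manifold
extends to an equivariant map $g\colon M\to X$, where $M$ is balanced and
$M^\tau=N$. The construction follows the method of P.E.~Conner and E.E.~Floyd
\cite{CF}.

For $m=0$ take $M=N$. Otherwise let $D$ be a closed invariant tubular
neighbourhood of the diagonal in $N\times N$, and extend $g_0$ to
$g\colon D\to X$ by the projection $D\to N$. The action on $\partial D$ is
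free, so $g$ and a classifying map induce
\[
h\colon Q=\partial D/G\to EG\times_GX.
\]
Let $y\in H^*_G(X)$. It is an $\Ff_2[u]$-linear combination of classes
$\sigma(a)$. By (a) and (b), $g^*\sigma(a)\in H^*_G(D)=H^*(N)[u]$ is the
restriction of $P(g_0^*\kappa(a))$. So $g^*y$ extends over $N\times N$, and
$h^*y$ extends over the compact manifold
$\bigl((N\times N)\sm\operatorname{int}D\bigr)/G$, whose boundary is $Q$. The
Stiefel--Whitney classes of $Q$ extend as well, so all the numbers in (d)
vanish. Thus $h$ extends over a compact smooth manifold $R$ with boundary
$Q$. Pulling back the double cover $EG\times X\to EG\times_GX$ gives a free
$G$-manifold $\widetilde R$ with boundary $\partial D$, and an equivariant
map $\widetilde R\to X$ that agrees with $g$ on $\partial D$. Then
$M=D\cup\widetilde R$ proves the claim.

If $a\in H^{2m}(X)$ vanishes on all the classes $g_*[M]$, then $\kappa(a)$
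vanishes on all of $H_m(X^\tau)$, by \eqref{eq:pair}, the claim and (d). So
$a=0$, and the classes $g_*[M]$ span $H_*(X)$.

Conversely, suppose that these classes span. Then $H^{\mathrm{odd}}(X)=0$.
Choose a basis of $H_*(X)$ consisting of classes $g_{i*}[M_i]$. Define a
degree-preserving $\Ff_2[u]$-linear map $\Phi\colon H^*_G(X)\to H^*(X)[u]$
and a degree-doubling linear map $\lambda\colon H^*(X^\tau)\to H^{2*}(X)$ by
\[
\langle\Phi(y),g_{i*}[M_i]\rangle=\int_{M_i}g_i^*y,\qquad
\langle\lambda(x),g_{i*}[M_i]\rangle=\langle x,g_{i*}[M_i^\tau]\rangle
\]
for all $i$. Then $\Phi\equiv\rho$ modulo $u$. Consider the Gysin sequence
\[
H^{n-1}_G(X)\xrightarrow{u}H^n_G(X)\xrightarrow{\rho}H^n(X)\to
H^n_G(X)\xrightarrow{u}H^{n+1}_G(X).
\]
If $\Phi(y)=0$, then $y=uy'$ and $\Phi(y')=0$; so $\Phi$ is injective, by
induction on the degree. Hence multiplication by $u$ is injective on
$H^*_G(X)$, and $\rho$ is surjective. A second induction on the degree shows
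that $\Phi$ is surjective. Let $\sigma$ be the restriction of $\Phi^{-1}$ to
$H^*(X)$. It is a section of $\rho$.

Extend $\lambda$ linearly over $\Ff_2[u^{\pm1}]$. Lemma~\ref{lem:wu} says
that
\[
\Phi=\lambda\circ\St^{-1}\circ\,r .
\]
After inverting $u$, the map $r$ is bijective by the localisation theorem. It
follows that $\lambda$ is bijective. With $\kappa=\lambda^{-1}$ we get
$r\sigma(a)=\St(\kappa(a))$, so $(\kappa,\sigma)$ is a cohomology frame. \qed

\section{Examples}\label{sec:ex}

\begin{example}[Condition (C) cannot be omitted]
Let $X=S^2\times\Cc$ with $\tau(x,v)=(x,-v)$. Identify the equator of $S^2$
with the unit circle, and consider the M\"obius band
\[
Z=\{(e^{2i\theta},te^{i\theta}):\theta,t\in\Rr\}.
\]
It is a closed invariant smooth submanifold of codimension type $(2,1)$. It
meets $S^2\times\{1\}$ transversally in one point, so $[Z]$ generates
$H^2(X)$. Thus (A) and (B) hold, and moreover $\dim X=2\dim X^\tau$. But
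$H^1(X^\tau)=0$, so $X$ is not a conjugation space.
\end{example}

\begin{example}[Singularities cannot be avoided]
We use an obstruction of the kind introduced by R.~Thom \cite{Th}; compare
\cite{HRT} for algebraic cycles on Grassmannians. The Thom class $\theta$ of
a closed submanifold $N$ of codimension $2$ satisfies $\Sq^1\theta=w\theta$
for some $w\in H^1(N)$, and hence $\Sq^2\Sq^1\theta=w\theta^2+w^3\theta$. So
for $x=[N]$ the class
\[
\Theta(x)=(\Sq^1x)^3+x^2\Sq^2\Sq^1x+x^3\Sq^1x
\]
of degree $9$ is zero.

Let $X=\Gr_3(\Cc^{12})$ with complex conjugation. In degrees at most $9$ the
cohomology of $X^\tau=\Gr_3(\Rr^{12})$ agrees with $\Ff_2[w_1,w_2,w_3]$.
Modulo $w_1$ we have $\Sq^1w_2=w_3$ and $\Sq^2w_3=w_2w_3$, so
\[
\Theta(w_2)\equiv\Theta(w_2+w_1^2)\equiv w_3^3\not\equiv0.
\]
Thus $w_1^2$ is the only nonzero class in $H^2(X^\tau)$ that a submanifold
can represent. By Lemma~\ref{lem:degree}(i) and \eqref{eq:vH}, every good
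closed submanifold $Z$ of type $(4,2)$ has $\kappa[Z]=[Z^\tau]$. So the
classes of these submanifolds do not span $H^4(X)$.
\end{example}

\begin{example}[Local linearity cannot be omitted]
According to \cite[Rem.~1.1]{vH}, van Hamel's theorem holds for arbitrary
continuous involutions if one allows cohomology manifolds throughout. Its
converse does not.

There is a cell-like map $\pi\colon S^3\to Y$ onto a generalised $3$-manifold
(a finite-dimensional ANR homology manifold) that contains no $2$-disc; see
\cite{BB} and \cite[\S1]{DW}. View $S^3$ as the fixed point set of the unit
sphere $S^6\subset\Rr^4\times\Rr^3_-$, and let $T=S^6\cup_\pi Y$. The
involution descends to $T$, with fixed point set $Y$. The space $T$ is a
finite-dimensional cell-like image of $S^6$, hence an ANR. Any two maps of a
$2$-disc to $T$ can be lifted approximately to $S^6$, and then moved off
$S^3$ and off each other by general position. So $T$ has the disjoint discs
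property. By Edwards' theorem \cite{Da}, an ANR with this property which is a
cell-like image of a manifold of dimension at least $5$ is homeomorphic to
that manifold. Thus $T\cong S^6$.

Take an invariant round circle in $S^6$ that meets $S^3$ in exactly two
points, with distinct images in $Y$. Its image $K\subset T$ is a circle. Let
$X=T\sm K$. By Alexander duality, the manifold $X$ has the cohomology of
$S^4$, and $X^\tau$, the complement of two points in $Y$, has the cohomology
of $S^2$. Let $a\in H^4(X)$ and $b\in H^2(X^\tau)$ be the generators, and let
$x_0\in X^\tau$. The class $a$ lifts to $\sigma(a)\in H^4_G(X,x_0)$, which
generates $H^*_G(X,x_0)$ freely over $\Ff_2[u]$. By the localisation theorem
$r\sigma(a)\ne0$, so $r\sigma(a)=bu^2$. Hence $X$ is a conjugation space.

On the other hand, the fixed point set of a good subvariety of type $(4,2)$
would contain a nonempty $2$-dimensional cohomology manifold. This would be a
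topological surface \cite[V.16.32]{Br}, and $Y$ contains none. So (B) fails.
\end{example}

\end{document}
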